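\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\swe}{\stackrel{s}{\sim}}
\newcommand{\oi}{\cong}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\col}{\operatorname{col}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title{Almost every pattern is alone in its shape-Wilf class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two permutation patterns are shape-Wilf-equivalent if every Young board has as many standard fillings avoiding the one as avoiding the other. We classify patterns under this relation asymptotically. All but $o(k!)$ classical patterns of length $k$ are shape-Wilf-equivalent to no other pattern, so the number of classes is $(1-o(1))\,k!$. The proof recovers a random pattern exactly from its avoidance counts. For any fixed probability of failure, boards of width $O(k)$ with a bounded number of corners suffice.
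\end{abstract}

\maketitle

\section{Introduction}

Let $\Sym{k}$ be the set of permutations of $[k]=\{1,\dotsc,k\}$. We write $\sigma=\sigma_1\dotsm\sigma_k$ and picture $\sigma$ as the set of points $(v,\sigma_v)$, where $v$ is the \emph{column} of the point and $\sigma_v$ is its \emph{row} or \emph{letter}. The column of the letter $r$ is $\col(r)$. We write $w\oi w'$ when two words have their letters in the same relative order, and we often identify such words. A \emph{copy} of $\sigma$ in $\pi$ is a subsequence order-isomorphic to $\sigma$. We say that $\pi$ \emph{contains} $\sigma$ if it has a copy, and \emph{avoids} $\sigma$ otherwise. A \emph{factor} is a subsequence in consecutive columns. Two patterns are \emph{Wilf-equivalent} if they have equally many avoiders of each length.

Two families of subpatterns of $\sigma$ appear throughout. Let $L_j$ be the pattern of the leftmost $j$ points, and $B_i$ the pattern of the bottom $i$ points. For example, $\sigma=3615247$ has $L_3=231$ and $B_4=3124$.

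\subsection{Fillings and shape-Wilf-equivalence}

A \emph{Young board} $\lambda=(\lambda_1\geq\dotsb\geq\lambda_n)$ of width $n$ is the set of cells $(v,r)$ with $v\in[n]$ and $r\in[\lambda_v]$. Its number of \emph{corners} is the number of distinct column heights. A \emph{standard filling} places exactly one point in each row and each column. It contains $\sigma$ if the points in some rectangle $[x]\times[y]\subseteq\lambda$ contain $\sigma$. Let $\Sym{\lambda}(\sigma)$ be the set of standard fillings of $\lambda$ that avoid $\sigma$.

\begin{definition}
Patterns $\sigma$ and $\tau$ are \emph{shape-Wilf-equivalent}, written $\sigma\swe\tau$, if $|\Sym{\lambda}(\sigma)|=|\Sym{\lambda}(\tau)|$ for every Young board $\lambda$.
\end{definition}

Square boards show that such patterns are Wilf-equivalent, and in particular have the same length. Transposing boards shows that $\sigma\swe\tau$ implies $\sigma^{-1}\swe\tau^{-1}$.

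\subsection{Known equivalences}

Let $\alpha\oplus\rho$ be the permutation with $\rho$ above and to the right of $\alpha$. Building on work of Babson and West \cite{BW}, Backelin, West, and Xin \cite{BWX} proved that $12\dotsm t\swe t\dotsm21$, and that $\alpha\swe\beta$ implies $\alpha\oplus\rho\swe\beta\oplus\rho$. Stankova and West \cite{SW} added $231\swe312$. With the symmetries of the square and one sporadic pair of length $4$, these results account for all known Wilf-equivalences between classical patterns; see Vatter's survey \cite{Vatter}. Baxter \cite{Baxter} extended the method to vincular patterns by means of filling-shape-Wilf-equivalence, which agrees with $\swe$ on classical patterns, and he proposed a search for further equivalent pairs.

It is natural to ask how much such a search can find. This requires a way to prove that long patterns are \emph{not} equivalent. Short patterns can be separated by computation, and Stankova \cite{Stankova} ordered the three classes of length $3$. In related settings the number of classes is a vanishing fraction of the number of patterns, a phenomenon known as Wilf collapse \cite{AJO}. The result closest to ours that we know is due to Jedin\'a and Jel\'inek \cite{JJ}, who classify the sets $\Sym{k}\setminus\{\sigma\}$ up to shape-Wilf-equivalence. For non-monotone $\sigma$ the class is determined by $\{j:L_j=B_j\}$, so there are only $2^{O(k)}$ classes. Their proof, like ours, studies how the rectangles at successive corners of a board overlap.

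\subsection{Summary of results}

For single patterns there is no collapse. In Section \ref{sec:main} we will prove:

\begin{theorem*}
All but $o(k!)$ patterns in $\Sym{k}$ are shape-Wilf-equivalent only to themselves. In particular $\Sym{k}$ has $(1-o(1))\,k!$ shape-Wilf classes.
\end{theorem*}

This follows from a more precise statement.

\begin{theorem*}
For every $\eta>0$ there is a constant $C$ such that, for all large $k$, some set of at least $(1-\eta)k!$ patterns in $\Sym{k}$ has the following property. Any two distinct members $\sigma,\tau$ satisfy $|\Sym{\lambda}(\sigma)|\neq|\Sym{\lambda}(\tau)|$ for some board $\lambda$ of width at most $Ck$ with at most $C$ corners.
\end{theorem*}

Section \ref{sec:programs} turns fillings into processes that add points on the right, delete points from the top, and test for $\sigma$. Section \ref{sec:typical} lists the properties of random patterns that we need. The main idea of Section \ref{sec:main} is to build one copy of $\sigma$, delete its top rows, and then supply so few new points that the next copy must reuse the left part of the first. This controls which low letters of the new copy can be shared with a later copy. We arrange that exactly one letter is free to be shared, and we use it to compare the heights of the points of the later copy.

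\section{Shape-Wilf-equivalence and programs}\label{sec:programs}

A \emph{program} is a word in the instructions $\U,\D,\T$, read from left to right. A \emph{run} of it for $\sigma$ is a sequence of permutations, called \emph{states}, that starts with the empty permutation and obeys the instructions:
\begin{itemize}
\item $\U$ adds a new rightmost point, at any height;
\item $\D$ deletes the highest point;
\item $\T$, a \emph{test}, changes nothing but requires the state to contain $\sigma$.
\end{itemize}
Points keep their identities during a run. The next lemma uses the familiar description of a board by its border path, as in \cite{BE}.

\begin{lemma}\label{lem:program}
Suppose $|\Sym{\lambda}(\sigma)|=|\Sym{\lambda}(\tau)|$ for all boards of width at most $n$ with at most $c$ corners. Then every program with at most $n$ instructions $\U$ and at most $c$ tests has as many runs for $\sigma$ as for $\tau$.
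\end{lemma}

\begin{proof}
We may assume that there are exactly $n$ instructions $\U$, and we may append deletions until the final state is empty. Reading $\U$ as a step right and $\D$ as a step down gives a path from $(0,n)$ to $(n,0)$, which bounds a board $\lambda$.

Ignore the tests for the moment. A standard filling of $\lambda$ gives a run whose state at the vertex $(x,y)$ consists of the points in $[x]\times[y]$. This is a bijection: the point added by the $v$th $\U$ and removed by the $j$th $\D$ belongs in cell $(v,n+1-j)$.

By inclusion--exclusion, it suffices to count the fillings whose states \emph{avoid} the pattern at a given set of at most $c$ vertices. The rectangles of these vertices form a board $\mu\subseteq\lambda$. Group the fillings by their points outside $\mu$. Each group contributes $|\Sym{\mu'}(\sigma)|$, where $\mu'$ is $\mu$ with the rows and columns of those points removed. The board $\mu'$ has at most $c$ corners, so the contribution is the same for $\tau$.
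\end{proof}

\begin{corollary}\label{cor:contain}
If $\sigma\swe\tau$, then $B_i$ contains $L_j$ for $\sigma$ if and only if it does for $\tau$.
\end{corollary}

\begin{proof}
The containment holds exactly when $\U^k\T\D^{k-i}\U^{k-j}\T$ has a run.
\end{proof}

\section{Typical patterns}\label{sec:typical}

From now on $k$ is large, $K=\lfloor\log k\rfloor$, and we omit the rounding of powers of $k$. A \emph{partial isomorphism} of a permutation is a bijection between two sets of its points that preserves the horizontal and vertical orders. It \emph{fixes} or \emph{moves} each point of its domain. A copy of $L_j$ in $\sigma$ is a partial isomorphism, and if it fixes a point then it fixes all points to the left of that one.

A point is \emph{extreme} if it lies in the lowest $K$ or highest $K$ rows. Put $G=2k^{0.2}$. The first $G$ and last $G$ columns are \emph{outer} and the others are \emph{inner}, and likewise for rows.

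\begin{definition}
A \emph{pin} of $\sigma$ is a pair $(x,i)$ with $\max(\sigma_1,\dotsc,\sigma_x)=i<\sigma_{x+1}$. The highest and lowest points in the first $x$ columns are its \emph{ceiling} and its \emph{floor}. Its \emph{depth} is the number of points of $\sigma$ below the floor.
\end{definition}

For example, $(2,6)$ is a pin of $3671524$ of depth $2$. We need four conditions that involve no constants.

\begin{itemize}
\item[(R1)] Among the extreme points and the left-to-right maxima in columns at least $k/K$, any two are at least $k^{0.9}$ columns apart. One of the lowest $K$ points lies in the first $k/\sqrt K$ columns.
\item[(R2)] If two points are at most $K$ columns apart and one is extreme, then some point in the first $\sqrt k$ columns has height strictly between theirs.
\item[(R3)] No partial isomorphism maps all but at most $K$ of the lowest $k^{0.85}$ points into the first $k-k^{0.2}$ columns.
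\item[(R4)] No point lies in both an outer row and an outer column. No two points in the union of the first $3G$ and last $3G$ columns are within $2G$ rows of each other.
\end{itemize}

The remaining conditions involve constants $c_0,E_1,M,a,E_2,E_3,S$ and $\varepsilon>0$, where $c_0\geq10^7$. We put $H=(M+6)E_2$. The three pins below are also required to satisfy $\varepsilon k\leq x_j\leq k/4$.

\begin{itemize}
\item[(T1)] For $c_0\leq t\leq k$, every partial isomorphism of $B_t$ moves at most $t^{0.7}$ points. For $c_0\leq t\leq k/3$, the pattern $B_t$ avoids $L_{\lceil t/2\rceil}$.
\item[(T2)] There is a pin $(x_1,i_1)$ of depth $d_1\in[c_0,E_1]$.
\item[(T3)] There are $m\leq M$ and $3\leq y\leq m/(100E_1^2)$ such that, in $B_{2m}$, the last letter is $y$, the second last letter lies in $[m/3,2m/3]$, and $y-2$ precedes $y-1$.
\item[(T4)] Horizontally between any two of the lowest $2M$ points lies one of the highest $a$ points.
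\item[(T5)] There is a pin $(x_2,i_2)$ of depth $d_2\in[2M,E_2]$ with $i_2\leq k-a$.
\item[(T6)] There is a pin $(x_3,i_3)$ of depth $d_3\in[E_2,E_3]$, and every permutation of length $3H$ occurs as a factor of $B_{d_3}$.
\item[(T7)] Every permutation of length $E_3$ occurs as a factor of $\sigma_1\dotsm\sigma_S$ with all letters below $k/3$, and also as one with all letters above $k/2$.
\end{itemize}

Shifting a monotone subsequence by one place is a partial isomorphism. So (T1) implies that, for $t\geq c_0$, monotone subsequences of $B_t$ have length at most $t^{0.7}+1$.

Call $\sigma$ \emph{typical} if both $\sigma$ and $\sigma^{-1}$ satisfy (R1)--(R4) and (T1)--(T7).

\begin{lemma}\label{lem:typical}
For every $\eta>0$ the constants can be chosen so that, for large $k$, at least $(1-\eta)k!$ patterns are typical.
\end{lemma}

\begin{proof}
Let $\sigma$ be uniformly random. We choose the constants in the order of the conditions, so that each condition fails with probability below $\eta/30$.

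For (T1) we use Gawron's first moment bound on twins in permutations (see \cite{DGR}). A partial isomorphism that moves $j$ points yields two disjoint order-isomorphic sets of $r=\lceil j/3\rceil$ points. The expected number of such pairs in $B_t$ is at most $\binom tr^2/r!\leq(21t^2/r^3)^r$, which is summable over $t$ when $j=\lceil t^{0.7}\rceil$. Next, a copy of $L_{\lceil t/2\rceil}$ in $B_t$ either fixes the first $\lceil t/4\rceil$ points or moves at least $t/4$ points. For $t\leq k/3$ the first case has probability at most $3^{-t/4}$. The second gives disjoint isomorphic sets of size $\lceil t/12\rceil$, one in the first $t$ columns and one in the lowest $t$ rows, and has probability at most $4^t/\lceil t/12\rceil!$. Both bounds are summable, so a large $c_0$ works.

The pins in (T2), (T5) and (T6) are found in the same way. Given $E$, choose $\delta\leq1/4$ so that the lowest $E$ and highest $E$ points probably all lie beyond column $\delta k$. Choose $\varepsilon$ so that there is probably a left-to-right maximum between columns $\varepsilon k+1$ and $\delta k$; this fails with probability $\varepsilon/\delta+o(1)$. Finally choose $E'$ so that one of the lowest $E'$ points probably lies in the first $\varepsilon k$ columns. We get a pin with depth in $[E,E']$ and $i\leq k-E$. We keep the smallest of the three values of $\varepsilon$.

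For (T3), fix a large $m$ and require also that $y\geq m/(200E_1^2)$. This event has probability bounded below independently of $m$. It depends only on the positions at which $t$ is inserted into $B_{t-1}$ for $m/(300E_1^2)\leq t\leq2m$. Insertion positions are independent, so widely spaced values of $m$ give independent trials, and a large $M$ works.

Condition (T4) probably holds for large $a$, because the columns of finitely many given letters, divided by $k$, tend to independent uniform variables. By considering disjoint factors, the chance that $B_t$ misses a given factor is exponentially small in $t$. This gives the rest of (T6), and disjoint factors also give (T7) for large $S$.

Conditions (R1), (R2) and (R4) hold with probability $1-o(1)$ by union bounds. For (R2), with that probability all such pairs are $k^{0.9}$ rows apart, and any $k^{0.8}$ consecutive rows have a point in the first $\sqrt k$ columns.

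For (R3), let $A$ be the set of points in the lowest $k^{0.85}/2$ rows and the last $k^{0.2}$ columns. With probability $1-o(1)$ the following hold: $|A|>K$; no point of $A$ is within $K$ rows of another point of the last $2k^{0.9}$ columns; at least $k^{0.75}/2$ of the lowest $k^{0.85}$ points lie between columns $k-2k^{0.9}$ and $k-k^{0.9}$; and partial isomorphisms move at most $k^{0.7}$ points. A map violating (R3) then fixes a point above row $k^{0.85}/2$. Since it omits at most $K$ rows, it shifts each lower point by at most $K$ rows. Some point of $A$ is in its domain and is moved, so it is sent out of the last $2k^{0.9}$ columns. All points of the domain that it passes are moved too. There are more than $k^{0.7}$ of these, a contradiction.
\end{proof}

\section{Reconstructing a typical pattern}\label{sec:main}

Fix $\eta$ and the constants of Lemma \ref{lem:typical}. A quantity is \emph{bounded} if it is bounded in terms of $\eta$, and hence is smaller than $K$.

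\begin{theorem}\label{thm:main}
For large $k$, if $\sigma,\tau\in\Sym{k}$ are typical and $\sigma\swe\tau$, then $\sigma=\tau$. It is enough to assume $|\Sym{\lambda}(\sigma)|=|\Sym{\lambda}(\tau)|$ for boards of width at most $Ck$ with at most $C$ corners, where $C$ depends only on $\eta$.
\end{theorem}

We use the hypothesis only through Lemma \ref{lem:program}, applied to $\sigma,\tau$ or their inverses, and only for programs of length $O(k)$ with boundedly many tests. So the second sentence will follow from the proof of the first.

Let $\sigma\swe\tau$ be typical. We write $\rho$ for either of them, and $L_j$, $B_i$, $\col$ and runs refer to $\rho$. A quantity is \emph{common} if it is the same for $\sigma$ and $\tau$. If $F$ is a copy of $\rho$, then $F(v)$ is its $v$th point from the left and its \emph{letter $r$} is its $r$th point from the bottom.

\subsection{Pinned states}

Let $(x,i)$ be one of the three pins of $\sigma$.

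\begin{lemma}\label{lem:pin}
The pair $(x,i)$ is a pin of $\tau$. In both patterns the ceiling, the floor, and all extreme points in the first $x$ columns lie in the first $x+1-k^{0.9}$ columns.
\end{lemma}

\begin{proof}
For any typical pattern with this pin, the second assertion follows from (R1), which also shows that the floor is extreme.

By (T1), a copy of $L_j$ in $\rho$ fixes the first $j-k^{0.7}$ points. Looking at the ceiling, we see that for $\sigma$ the pattern $B_i$ contains $L_x$ and avoids $L_{x+1}$, and $B_{i-1}$ avoids $L_{x-k^{0.8}}$. By Corollary \ref{cor:contain} these statements hold for $\tau$. Hence one of the first $x-k^{0.8}$ letters of $\tau$ is at least $i$. It is fixed by a copy of $L_x$ in $B_i$, so it equals $i$ and is the largest of the first $x$ letters. Since $B_i$ avoids $L_{x+1}$, we have $\tau_{x+1}>i$.
\end{proof}

Our programs begin with $\U^k\T$, which creates a copy of $\rho$. We call its points \emph{original}, and in a state the words ceiling and floor refer to original points. A state is \emph{pinned at $(x,i)$} if it consists of the lowest $i$ original points, followed from left to right by boundedly many \emph{batches}. Each batch must lie below the ceiling and be isomorphic to a set of points of $\rho$ beyond column $x$.

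\begin{lemma}\label{lem:anchor}
Suppose a run passes through a state pinned at $(x,i)$, and a copy $F$ of $\rho$ in a later state has exactly $c\geq k^{0.8}$ points from the pinned state. Then $c\leq x$, and $F(v)$ is the $v$th original point for all $v\leq c-k^{0.8}$.
\end{lemma}

\begin{proof}
Consider the first $c'=\min(c,x)$ points of $F$. Those in any one batch define a partial isomorphism of $\rho$ with no fixed points, so there are at most $k^{0.7}$ of them. The original ones define a partial isomorphism that moves at most $k^{0.7}$ points. So $F(v)$ is the $v$th original point for some $v\geq c'-k^{0.8}$, and therefore for all smaller $v$. If $c>x$, then $F$ uses the ceiling as its letter $i$, and $F(x+1)$ is a point of the pinned state above the ceiling. There is no such point.
\end{proof}

For bounded $n\geq1$, consider the program
\[
 P_n=\U^k\T\D^{k-i}\bigl(\U^{k-x}\T\D^{k-i}\bigr)^{n-1}.
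\]
Lemma \ref{lem:anchor} describes its runs by induction. At each test after the first, a copy of $\rho$ must use all $k-x$ new points as its last points, and must begin with the first $x-k^{0.8}$ original points. The new points are therefore placed relative to those original points just as in $\rho$. Exactly $k-i$ of them lie above the ceiling, and deleting these leaves a pinned state with one more batch.

Call the surviving original points and the $n-1$ batches the $n$ \emph{segments} of the final state. If the pin has depth $d$, each segment has exactly $d$ points below the floor, and they form $B_d$. No copy at a test uses a point below the floor from an earlier segment. So \emph{these $n$ copies of $B_d$ may be interleaved vertically in any way, and all interleavings occur in equally many runs.}

\begin{lemma}\label{lem:local}
The depths $d_1,d_2,d_3$ and the pattern $B_{d_3}$ are common. For $t\leq d_3$, the positions of the factors isomorphic to $B_t$ within the first $S$ columns are common.
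\end{lemma}

\begin{proof}
Follow $P_n$ by deletions until $h$ points remain, and then by $\U^{k-h}\T$. Lemma \ref{lem:program} shows that the fraction of runs of $P_n$ whose lowest $h$ points form $L_h$ is common.

Take $n=h=2$. If $d\geq1$, this fraction is $\frac12\pm\frac{d-1}{2(2d-1)}$, which determines $d$. If $d=0$, the order of the two lowest points is the same in all runs, and the fraction is $0$ or $1$. So the depths are common.

Now use the third pin, and write $(d)_t=d(d-1)\dotsm(d-t+1)$ with $d=d_3$. Let $f_{h,j}$ be the sum of $(d)_{t_1}\dotsm(d)_{t_j}$ over all ways to cut $\rho_1\dotsm\rho_h$ into $j$ nonempty factors isomorphic to $B_{t_1},\dotsc,B_{t_j}$. Counting interleavings shows that for $h\leq nd$ our fraction is
\[
 \frac1{(nd)_h}\sum_j\binom nj f_{h,j}.
\]
For $h>nd$ the sum vanishes. Taking $n=1,\dotsc,h$, we find that the polynomial $f_h(X)=\sum_jf_{h,j}X^j$ is common for $h\leq S$. It has degree $h$, and with $f_0=1$ we have
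\[
 f_h(X)=X\sum_{t=1}^{\min(h,d)}(d)_t\,\chi_{h,t}\,f_{h-t}(X),
\]
where $\chi_{h,t}$ indicates that $\rho_{h-t+1}\dotsm\rho_h\oi B_t$. The polynomials $f_{h-t}$ are linearly independent, so each $\chi_{h,t}$ is common.

So far $B_t$ might depend on $\rho$. The case $t=2$ shows that the first $S$ letters of $\sigma$ and of $\tau$ have either equal or complementary descent sets. By (T7), each $B_t(\sigma)$ with $t\leq d_3$ is a factor there, and $B_t(\tau)$ occurs in $\tau$ at the same place. For both patterns $B_{d_1+1}$ begins with its largest letter, which is the floor of the first pin. This rules out complementary descent sets, so $B_t(\sigma)$ and $B_t(\tau)$ have the same descent set for all $t\leq d_3$.

Finally, inserting a new maximum into a word at positions $j<j'$ gives different descent sets. Indeed, $j$ is a descent of the first result. If the descent sets agreed, then $j,j+1,\dotsc,j'-1$ would in turn be descents of both, whereas $j'-1$ is an ascent of the second. So $B_t(\sigma)=B_t(\tau)$ by induction on $t$.
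\end{proof}

\subsection{Leaving one low letter free}

Take $y$ and $m$ from (T3). Since $B_{2m}$ is common, the same values serve for both patterns. Let $q_1<\dotsb<q_a$ be the columns of the highest $a$ points of $\rho$. Let $b$ be largest such that $q_{b+1}<\col(y)$ in at least one of the two patterns, and write $q=q_{b+1}$, which may depend on $\rho$. By (T4), $b$ exists and
\begin{equation}\label{eq:left}
 \col(r)<q\qquad\text{for all } r\leq2m \text{ with } r\neq y
\end{equation}
in both patterns. Exchanging names if necessary, assume that $q<\col(y)$ in $\sigma$. From now on the three pins are those of this pattern $\sigma$.

Let $Q_n$ be the following program. Run $P_n$ for the first pin, delete all points above the second ceiling, and then perform
\[
 \U^{k-x_2+b}\,\T\,\D^a.
\]
We must check that this is one program, the same for both patterns. Since $d_2>d_1$ we have $x_2<x_1$, and by (R1) the second ceiling and floor are among the first $x_1-k^{0.8}$ original points. So the number of points above the second ceiling is the same in all runs of $P_n$, and deleting them leaves a state pinned at $(x_2,i_2)$. By Lemma \ref{lem:anchor}, this number is the largest number of deletions after which $\U^{k-x_2}\T$ can be performed. Hence it is common. Note also that each segment has at most $d_2$ points below the second floor.

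Let $\Omega$ denote the final state of a run of $Q_n$, and let $Z$ be the set of $k-x_2+b$ points added last. Let $x_*$ be the largest $c$ such that some $\Omega$ contains $L_c$. It is common, because $k-x_*$ is the least $f$ for which $Q_n\U^f\T$ has a run.

\begin{lemma}\label{lem:load}
We have $q-1\leq x_*\leq q+k^{0.8}$. Suppose points are added to the right of $\Omega$, and $F$ is a copy of $\rho$ with at least $q-\frac12k^{0.9}$ points in $\Omega$. Then:
\begin{itemize}
\item[(a)] $Z$ has exactly $d_2$ points below the second floor. They form $B_{d_2}$, and we call them $o_1,\dotsc,o_{d_2}$ from the bottom up.
\item[(b)] The letter $d_2+1$ of $F$ is the second floor. For $r\leq d_2$, the letter $r$ of $F$ is $o_r$ if $\col(r)<q$, and lies outside $\Omega$ if $\col(r)>q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O$ be a copy of $\rho$ at the last test of $Q_n$. At least $x_2-b$ of its points precede $Z$. By Lemma \ref{lem:anchor}, $O(v)$ is the $v$th original point for $v\leq x_2-2k^{0.8}$, and $O(v)\in Z$ for $v>x_2$. Call the remaining $b$ points of $Z$ \emph{spare}.

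Suppose $F$ has $c$ points in $\Omega$. Since $x_2<\col(1)<q$, condition (R1) gives $c>x_2+k^{0.8}$. By (T1), at most $k^{0.7}+b$ of the first $x_2$ points of $F$ lie in $Z$. So Lemma \ref{lem:anchor} gives $F(v)=O(v)$ for $v\leq x_2-2k^{0.8}$, and $F(v)\in Z$ for $x_2<v\leq c$. In particular both copies use the second ceiling and floor as their letters $i_2$ and $d_2+1$. The points shared by $F$ and $O$ define a partial isomorphism, so by (T1) there is $v^*\in[c-k^{0.8},c]$ with $F(v^*)=O(v^*)$. By (R1), every extreme point of $\rho$ to the left of column $q$ is to the left of column $v^*$.

We claim that if column $v\in(x_2,v^*]$ holds an extreme point, then $F(v)$ is $O(v)$ or is spare. Suppose $F(v)=O(w)$ with $w>x_2$. Counting the points of $Z$ up to $F(v)$ gives $v\leq w+b$. Counting those between $F(v)$ and $F(v^*)$ gives $w\leq v+b$. If $v\neq w$, then by (R2) one of the first $\sqrt k$ original points would lie both above and below $F(v)$. This proves the claim.

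The $a$ points deleted at the end of $Q_n$ lie above the second ceiling, since $i_2\leq k-a$. Say $a'$ of them are spare. The others belong to the highest $a$ points of $O$, of which exactly $a'$ therefore survive. Let $j\geq b$ be the number of $q_1,\dotsc,q_a$ that are at most $v^*$. By the claim, $F$ uses surviving spare points in at least $j-a'$ of these columns. Only $b-a'$ spare points survive. Hence $j=b$, and every spare point lies above the second ceiling.

This proves (a), and it shows that $v^*<q$ and $c<q+k^{0.8}$. Part (b) now follows from the claim and (R1), and the upper bound on $x_*$ follows too.

For the lower bound, let $Z$ complete the first $x_2$ original points to a copy of $\rho$. Use the $b$ spare points to duplicate columns $q_1,\dotsc,q_b$, at heights between the letters $k-a$ and $k-a+1$ and in the proper relative order. After the deletions the state contains $L_{q-1}$.
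\end{proof}

\subsection{Two experiments}

We now add one more copy of $\rho$ to $\Omega$, delete all but the lowest points, and complete these to a final copy, the \emph{target}. The segments will supply the first columns of the target, and the points $o_r$ will fall on a prescribed factor of it, the \emph{zone}. We use two zones, one for comparing high letters and one for comparing low letters. Each comes with a number $e<y$ of points that may lie outside the target.

\smallskip\noindent
\emph{Experiment I.} The zone is a decreasing sequence of length $2H$, followed by a new maximum and then a new minimum. In $\sigma$ its letters are below $k/3$. Put $e=y-1-\ell$, where $\ell$ is the length of a longest decreasing subsequence of $B_{y-1}$.

\smallskip\noindent
\emph{Experiment II.} Let $W$ be the subsequence of $B_m$ on the letters $y,\dotsc,m$. The zone is an increasing sequence of length $H$, then $W$, then another increasing sequence of length $H$, with $W$ lower than both sequences. In $\sigma$ its letters are above $k/2$. Put $e=y-1$.

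\smallskip
By (T6) and (T7), each zone occurs in $\sigma$ at the required heights, inside a factor isomorphic to $B_{d_3}$ in the first $S$ columns. Fix such an occurrence. By Lemma \ref{lem:local} the same columns of $\tau$ hold the same pattern, though we know nothing yet about its heights.

Let $p$ be the column of the $H$th letter of the zone. A \emph{block} is a factor isomorphic to some $B_t$ with $1\leq t\leq d_1$. Let $n$ be the least number of blocks into which $\rho_1\dotsm\rho_p$ can be cut. Then
\begin{equation}\label{eq:blocks}
 \text{a prefix made of at most $n+ed_1$ blocks has length at most } p+m/100.
\end{equation}
Indeed, if its length is $p+j$, then at least $j/d_1$ of its blocks reach beyond column $p$. Replacing these by at most $d_1$ single letters cuts $\rho_1\dotsm\rho_p$ into blocks, so $j\leq(e+1)d_1^2\leq m/100$.

Let $p'$ be the greatest length of a prefix made of at most $n$ blocks, and put
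\[
 z_0=\begin{cases}p'+y-1&\text{in Experiment I,}\\ p+m&\text{in Experiment II,}\end{cases}
 \qquad s=z_0-e,\qquad \Delta=k-x_*-1-z_0.
\]
All these numbers are common. For $z_0<h\leq k-k^{0.2}$ we study the program
\begin{equation}\label{eq:program}
 Q_n\;\U^{\Delta+h}\,\T\;\D\dotsm\D\;\U^{k+e-h}\,\T,
\end{equation}
where the deletions leave exactly $h$ points. Call these $h$ points \emph{kept}, and call the $\Delta+h$ points added just after $Q_n$ \emph{fresh}.

The final state is some $\pi\in\Sym{k+e}$, whose first $h$ points are the kept ones. Choose any copy of $\rho$ in $\pi$ as the target, and call the other $e$ points \emph{extra}. Let $z$ be the number of kept points of $\Omega$, and let $t$ be the number of these in $Z$. Exactly $\Delta+z$ fresh points are not kept.

\begin{lemma}\label{lem:runs}
In any run of \eqref{eq:program}, let $F$ be any copy of $\rho$ at the second last test. Then Lemma \ref{lem:load} applies to $F$, and one of the following holds.
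\begin{itemize}
\item[(a)] $z_0<z\leq z_0+2d_2$, and $F$ has no kept fresh point.
\item[(b)] $z=z_0$, and $F$ consists of $x_*$ points of $\Omega$, all the fresh points that are not kept, and one kept fresh point, which is its letter $y$. All extra points are among the first $z_0$ points of $\pi$. In Experiment I, $t=y-1$ and the $s$th point of the target is one of $o_1,\dotsc,o_t$. In Experiment II, $o_{y+1}$ is the second lowest point of the target's factor $W$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Lemma \ref{lem:load} applies.} Suppose $c$ original points are kept. They form $B_c$ and begin $\pi$, so $B_c$ contains $L_{c-e}$ if $c\geq e$. Since $B_{i_2}$ avoids $L_{x_2+1}$, we have $c\leq x_2+e\leq k/3$. Then (T1) gives $c<\max(c_0,2e)\leq d_2$. So all kept points lie below the second floor, and $z$ is bounded.

The kept points of $F$ are its lowest ones, and all but at most $e$ of them lie in the first $h$ columns of the target. By (R3) there are fewer than $k^{0.85}$ of them. Thus $F$ has at least $k-(\Delta+z)-k^{0.85}\geq q-\frac12k^{0.9}$ points in $\Omega$, as required. The kept points of $Z$ are therefore $o_1,\dotsc,o_t$.

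Let $u$ be the number of kept fresh points of $F$. By Lemma \ref{lem:load}, $u\leq d_2$. Counting the points of $F$ gives $k\leq x_*+(\Delta+z)+u$, that is,
\begin{equation}\label{eq:count}
 z+u\geq z_0+1.
\end{equation}
If $t<2m$, then $o_{2m}$ is not kept. By \eqref{eq:left} and Lemma \ref{lem:load}, the only possible kept fresh point of $F$ is then its letter $y$, which lies above $o_{y-1}$. Hence
\begin{equation}\label{eq:u}
 u\leq1\ \text{ if } t<2m,\qquad u=0\ \text{ if } t<y-1.
\end{equation}

\emph{Step 2: the points $o_r$ fall in the zone.} The first $z'=z-t$ points of $\pi$ come from the $n$ segments, at most $d_2$ from each. By \eqref{eq:count}, $z'\geq p-2d_2$. So these points include the first $p-3d_2$ columns of the target, and hence at least $H-3d_2\geq(e+3)d_2$ letters of the monotone sequence that begins the zone. Those letters meet at least $e+3$ segments. Discard the first and last of these segments and those with an extra point. At least one segment remains, and its kept points are monotone. Since $B_{d_1}$ is not monotone, the first floor is not kept.

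The kept points of each segment therefore form some $B_j$ with $0\leq j\leq d_1$. Remove the extra points, and split the segments that had them into single letters. This cuts a prefix of the target into at most $n+ed_1$ blocks, so \eqref{eq:blocks} gives
\begin{equation}\label{eq:zprime}
 z'\leq p+m/50.
\end{equation}
It follows that $z\leq p+2d_2\leq z_0+2d_2$. Those of $o_1,\dotsc,o_t$ that are not extra form a factor of the target between columns $p-3d_2$ and $p+2d_2$. This factor lies inside the zone, and in Experiment I it is decreasing.

If $t<y-1$, then \eqref{eq:count} and \eqref{eq:u} give (a). Assume from now on that $t\geq y-1$.

\emph{Step 3: Experiment I.} Let $\ell_j$ be the length of a longest decreasing subsequence of $B_j$. At least $t-\ell_t$ of the points $o_r$ are extra. The function $j-\ell_j$ is nondecreasing, and it equals $e$ at $j=y-1$. It equals $e+1$ at $j=y$, because $B_y$ ends with $y$. So $t=y-1$, and all extra points are among the $o_r$. Then $z'\leq p'$ and $z\leq z_0$. Now \eqref{eq:count} and \eqref{eq:u} force $z=z_0$ and $u=1$. Equality in \eqref{eq:count} gives (b).

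\emph{Step 4: Experiment II.} Put $N=\max(t,m)\geq10^7$. By (T1), at most $N^{0.7}+1$ of the points $o_r$ lie in each increasing part of the zone. Those that lie in $W$ define a partial isomorphism of $B_N$. Say that $r$ is \emph{fixed} if $o_r$ is the point of $W$ that corresponds to the letter $r$ of $B_m$. By (T1) the number of fixed letters is at least
\[
 t-e-3N^{0.7}-2\geq t-N/20.
\]
It is also at most $m$, so $t<2m$. Then $z\geq z_0$ by \eqref{eq:count} and \eqref{eq:u}, and $t\geq0.98m$ by \eqref{eq:zprime}. So at least $0.9m$ letters are fixed. The smallest fixed letter $r$ is thus below $m/3$, and the largest, $r^+$, is above $2m/3$.

Only $r-y$ points of the zone lie below $o_r$, while at least $r-1-e=r-y$ of $o_1,\dotsc,o_{r-1}$ lie in the zone. So all extra points are among $o_1,\dotsc,o_{r-1}$, and the lowest point of $W$ is $o_{r'}$ for some $r'\leq r$. No point between $o_r$ and $o_{r^+}$ in the list is extra, so all letters between $r$ and $r^+$ are fixed. By (T3) these include the second last letter of $B_{2m}$. The lowest point of $W$ is also its last, so $r'$ follows that letter in $B_{2m}$. Hence $r'=y$.

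Thus $y$ and $y+1$ are fixed, and the extra points are $o_1,\dotsc,o_{y-1}$. The point $o_y$ is the $z$th point of $\pi$ and the $(p+m-y+1)$st point of the target, and all extra points precede it. So $z=p+m=z_0$. Again $u=1$, and equality in \eqref{eq:count} gives (b).
\end{proof}

\subsection{Counting the runs}

A \emph{frame} consists of
\begin{itemize}
\item a run of $Q_n$, with final state $\Omega$;
\item a permutation $\pi\in\Sym{k+e}$ containing $\rho$;
\item a number $z$ such that the lowest $z$ points of $\Omega$ are isomorphic to the first $z$ points of $\pi$;
\item a placement of $\Delta+z$ further points to the right of $\Omega$ and above those $z$ points.
\end{itemize}
Frames do not depend on $h$. A run of \eqref{eq:program} is specified by a frame with $z\leq h$, together with a horizontal interleaving of the $h-z$ kept fresh points with the $\Delta+z$ others. The heights of the kept points are dictated by $\pi$. The only condition left to check is the second last test.

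If $z>z_0$, Lemma \ref{lem:runs} shows that the outcome of this test depends only on the frame. Each successful frame gives $\binom{\Delta+h}{h-z}$ runs.

Call a frame with $z=z_0$ \emph{active} if it occurs in a run for some $h$. Active frames can exist only if $\col(y)>q$. In that case put
\[
 g=k-\col(y),\qquad g'=\col(y)-x_*-1.
\]
Both numbers are positive, by (R4), (R1) and Lemma \ref{lem:load}. By Lemma \ref{lem:runs}, an active frame supplies a copy of $\rho$ that lacks only its letter $y$. For any $h$, it passes the test exactly when some kept fresh point lies vertically between $o_{y-1}$ and $o_{y+1}$, and has $g'$ of the unkept fresh points on its left and $g$ on its right.

In an active frame, the $(z_0+w)$th point of $\pi$ is the $(s+w)$th point of the target. For $1\leq w\leq k-k^{0.2}-z_0$, let $\Psi_w$ be the set of active frames in which this point is above $o_{y-1}$, and is below $o_{y+1}$ if $o_{y+1}$ is kept. Put $\psi_w=|\Psi_w|$. For both patterns, Lemma \ref{lem:runs}(b) has these consequences.

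\begin{itemize}
\item[(I)] In Experiment I, $\Psi_w$ is empty if $\rho_{s+w}<\rho_s$, and $\rho_{s+v}<\rho_{s+w}$ implies $\Psi_v\subseteq\Psi_w$.
\item[(II)] In Experiment II, let $\theta$ be the second smallest letter of $\rho$ in the zone. Then $\Psi_w$ is empty if $\rho_{s+w}>\theta$, and $\rho_{s+v}<\rho_{s+w}<\theta$ implies $\Psi_v\subseteq\Psi_w$.
\end{itemize}

In either experiment the sets $\Psi_w$ form a chain, so the size of a union of them is the largest of their sizes. Classify the interleavings by the interval $[v,w]$ of kept fresh points that fall in the horizontal gap for $y$. For $h=z_0+j$, the number of runs of \eqref{eq:program} is then
\begin{equation}\label{eq:runs}
 \sum_{r=1}^{2d_2}\gamma_r\binom{\Delta+z_0+j}{j-r}+A(j),
\end{equation}
where the $\gamma_r$ do not depend on $j$, and
\begin{equation}\label{eq:A}
 A(j)=\sum_{1\leq v\leq w\leq j}\binom{g'+v-2}{v-1}\binom{g-1+j-w}{j-w}\max(\psi_v,\dotsc,\psi_w).
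\end{equation}
If there are no active frames, we read $A(j)=0$.

For $\sigma$ we know the heights of the zones, and this makes the inclusions strict.

\begin{lemma}\label{lem:strict}
Let $\rho=\sigma$. Suppose $\sigma_{s+w}>\sigma_{p'+1}$ in Experiment I, or $\sigma_{s+w}\leq k/2$ in Experiment II. Then $\psi_w>0$, and $\psi_w>\psi_v$ whenever $\sigma_{s+w}>\sigma_{s+v}$.
\end{lemma}

\begin{proof}
It suffices to find an active frame in which $o_{y-1}$ lies immediately below the $(s+w)$th point of the target. We first build $\pi$ by inserting $e$ points into $\sigma$.

In Experiment I, some longest decreasing subsequence of $B_{y-1}$ omits $y-1$, since $y-2$ precedes $y-1$ and can replace it. So we can complete the decreasing factor $\sigma_{p'+1}\dotsm\sigma_s$, which has length $\ell$, to a factor $B_{y-1}$ whose top point is extra and lies immediately below $\sigma_{s+w}$. In Experiment II, we complete $W$ to a factor $B_m$ with $y-1$ extra points just below $\sigma_{s+w}$. In both cases the first $z_0$ points of $\pi$ consist of at most $n$ blocks followed by some $B_t$ with $t<2m$.

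Take a run of $Q_n$ in which $\Omega$ contains $L_{x_*}$, and complete this to a copy $F$ of $\sigma$. We may interleave the segments' points below the first floor in any way. We may also interleave $o_1,\dotsc,o_{d_2}$ in any way with the other points below the second floor. Indeed, by Lemma \ref{lem:load} and its proof, neither $F$ nor the copy at the last test of $Q_n$ uses those other points. So we can arrange that the lowest $z_0$ points of $\Omega$ match the first $z_0$ points of $\pi$, with $o_1,\dotsc,o_t$ as the final $B_t$, while $\Omega$ still contains $L_{x_*}$.

Complete this $L_{x_*}$ to a copy of $\sigma$ again. Its letter $y$ is a new point. By \eqref{eq:left} and Lemma \ref{lem:load}, its other $\Delta+z_0$ new points lie above $o_{2m}$, and hence above the lowest $z_0$ points. They give a frame. For $h=z_0+w$ the last kept point can serve as the letter $y$, so the frame is active.
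\end{proof}

\begin{proposition}\label{prop:inner}
The inner columns of $\sigma$ and of $\tau$ are order-isomorphic.
\end{proposition}

\begin{proof}
In both experiments and for both patterns, the shape of the zone gives $\psi_w=0$ for $w\leq2d_2$. So the values $j=1,\dotsc,2d_2$ in \eqref{eq:runs} determine $\gamma_1,\dotsc,\gamma_{2d_2}$ in turn. These numbers are therefore common, and so is every $A(j)$.

In Experiment I, let $s+w_0$ be the column of the maximum of the zone. By (I), $\psi_w=0$ for $w<w_0$ and for $w=w_0+1$. By Lemma \ref{lem:strict}, $A(w_0)>0$ for $\sigma$. Hence $\tau$ also has active frames. For both patterns \eqref{eq:A} gives
\[
 A(w_0+1)=(g+1)A(w_0).
\]
So $\col(y)$ is common, and $g$ and $g'$ are common in both experiments. Given $\psi_1,\dotsc,\psi_{j-1}$, the number $A(j)$ is a strictly increasing function of $\psi_j$. By induction every $\psi_j$ is common.

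Let $s+v$ and $s+w$ be inner columns with $\sigma_{s+v}<\sigma_{s+w}$. If $\sigma_{s+w}>k/3$, then Lemma \ref{lem:strict} gives $\psi_v<\psi_w$ in Experiment I, and (I) for $\tau$ gives $\tau_{s+v}<\tau_{s+w}$. Otherwise the lemma gives $0<\psi_v<\psi_w$ in Experiment II, and (II) for $\tau$ gives the same conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:inner} gives $|\sigma_v-\tau_v|\leq2G$ for every inner column $v$. Applied to the inverses, it shows that the columns of an inner letter in $\sigma$ and in $\tau$ differ by at most $2G$.

Suppose some letter $r$ lies in an outer column of $\tau$ and in an inner column $v$ of $\sigma$. By (R4), $r$ is an inner letter, so $v$ is within $2G$ of that outer column. Also $|\tau_v-r|\leq2G$. These two points of $\tau$ contradict (R4).

So the outer columns of $\sigma$ and $\tau$ hold the same set of letters, and Proposition \ref{prop:inner} shows that the two patterns agree in every inner column. In the same way they agree in every inner row. By (R4), every point of $\sigma$ lies in an inner column or an inner row. Hence $\sigma=\tau$.
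\end{proof}

\subsection{Implications for Wilf-classification}

Theorem \ref{thm:main} and Lemma \ref{lem:typical} give the second theorem of the introduction. The first is the following corollary.

\begin{corollary}\label{cor:alone}
All but $o(k!)$ patterns in $\Sym{k}$ are alone in their shape-Wilf classes, and the number of classes is $(1-o(1))\,k!$.
\end{corollary}

\begin{proof}
Fix $\eta>0$ and let $k$ be large. Each class has at most one typical member. In a class with two or more members, at least half are therefore not typical. So these classes contain at most $2\eta\,k!$ patterns in all.
\end{proof}

By \cite[Corollary 1]{Baxter}, the same statement holds for filling-shape-Wilf-equivalence of classical patterns. We also learn how much of the Wilf-classification can be explained by shape-Wilf-equivalences, including any that are still undiscovered.

\begin{corollary}\label{cor:eight}
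The equivalence relation on $\Sym{k}$ generated by shape-Wilf-equivalence and the symmetries of the square has $(1/8+o(1))\,k!$ classes.
\end{corollary}

\begin{proof}
Almost every pattern has eight distinct symmetric images. By Corollary \ref{cor:alone}, for almost every pattern each of these images is alone in its shape-Wilf class.
\end{proof}

\section{Conclusions and Future Work}

We have determined the shape-Wilf class of almost every classical pattern, but not of every pattern, and our proof gives no useful rate for the $o(1)$. The equivalences $12\oplus\rho\swe21\oplus\rho$ show that at least $2(k-2)!$ patterns have a partner. We expect these to be nearly all the exceptions.

\begin{conjecture}
The number of patterns in $\Sym{k}$ that are shape-Wilf-equivalent to another pattern is $(2+o(1))(k-2)!$.
\end{conjecture}

Corollary \ref{cor:eight} suggests that $\Sym{k}$ has $(1/8+o(1))\,k!$ ordinary Wilf classes. Our method does not prove this, since a square board allows only one test.

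One can also ask for the analogue of Theorem \ref{thm:main} in Baxter's setting of vincular patterns. Our experiments interleave the columns of different copies freely, which required adjacencies forbid. For which placements of the dashes is almost every vincular pattern alone in its shape-Wilf class?

\end{document}
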